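# A duality for all idempotent involutive residuated lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fussner and Galatos proved an Esakia-style duality for Sugihara monoids, that is, for commutative distributive idempotent involutive residuated lattices. We remove both commutativity and distributivity. Every idempotent involutive residuated lattice is dual to a pointed Esakia space with a distinguished subset and an automorphism. The algebra is commutative exactly when the automorphism is trivial. It is a Sugihara monoid exactly when, in addition, the space is a tree.

## 1. Introduction

An *involutive residuated lattice* $(A,\wedge,\vee,\cdot,1,{\sim},-)$ is a lattice and a monoid with mutually inverse unary operations ${\sim}$ and $-$, such that ${\sim}1=-1=:0$ and
$$x\le y\iff x\cdot{\sim}y\le0\iff -y\cdot x\le 0 .$$
Unary operations bind more tightly than products. The residuals are $x\backslash y={\sim}(-y\cdot x)$ and $y/x=-(x\cdot{\sim}y)$. Let $\mathsf{IdInRL}$ be the category of such algebras satisfying $xx=x$. Its commutative distributive members are the Sugihara monoids.

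### Previous results

- Fussner and Galatos [2], building on Galatos and Raftery [5], proved that Sugihara monoids are dually equivalent to *Sugihara spaces*. These are pointed Esakia trees with a clopen set of minimal points. The dual of an algebra is isomorphic to the Esakia dual of its negative cone.
- Galatos and Přenosil [4, Theorem 4.43] extended the underlying algebraic equivalence. The commutative members of $\mathsf{IdInRL}$ satisfying $x=(1\wedge x)(0\vee x)$ are equivalent to Boolean-pointed Brouwerian algebras.
- Jipsen, Tuyt and Valota [10] partitioned every commutative member into Boolean algebras. They constructed the *finite* commutative members by iterated gluing, and proved that the multiplicative semilattice of each finite one is distributive.
- Gil-Férez, Jipsen and Sugimoto [7] described locally integral involutive structures by Płonka sums, with a dual description by systems of partial maps in the idempotent case; see also [8]. Their hypotheses include $x\backslash x=x/x$, which in $\mathsf{IdInRL}$ forces commutativity.
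- Without commutativity, there are structure theorems for idempotent residuated chains [6], and for algebras in which every element is comparable with $1$ [3].

To my knowledge, no duality or structure theorem for all of $\mathsf{IdInRL}$ was known.

### New results

A *pointed Esakia space* $X$ is an Esakia space with a greatest point $\top$. Write $X^*$ for its Brouwerian algebra of nonempty clopen up-sets. We use Esakia duality in the form recalled in [2, §3.1] (see also [1]): $X\mapsto X^*$ is a dual equivalence between pointed Esakia spaces, with continuous top-preserving p-morphisms, and Brouwerian algebras. The points of the dual of $M$ are the prime filters of $M$, together with $M$ itself.

**Definition.** A *layered space* $(X,D,t)$ consists of a pointed Esakia space $X$, a subset $D$ with complement $Q$, and a map $t\colon X\to X$, subject to the following conditions.

- **(S1)** $Q$ is closed and contains $\top$. For $U\in X^*$, the sets $\Diamond U={\uparrow}(U\cap Q)$ and $\Box U=X\setminus{\downarrow}(Q\setminus U)$ are clopen.
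- **(S2)** If $d\in D$ is not minimal in $X$, then $\{x:x<d\}$ has a greatest element $r(d)$, and $r(d)\in Q$.
- **(S3)** $t$ is a homeomorphism and an order automorphism. It fixes $D$ pointwise, and each $x$ is comparable with $t(x)$.
- **(S4)** If $U\in X^*$ and $q$ is a maximal point of $Q\setminus U$ with $t(q)=q$, then $q=r(d)$ for some $d\in D$.

Put $r(q)=q$ for $q\in Q$. Then $r$ is a partial map with domain ${\uparrow}Q$, the point $r(x)$ is the greatest point of $Q$ below $x$, and $\Diamond U=r^{-1}[U]$.

A *morphism* $\varphi\colon X\to Y$ is a continuous top-preserving p-morphism that commutes with $t$, commutes with the partial map $r$ (domains included), and satisfies:

- **(M)** If $\varphi(x)\in Q_Y$, then $\varphi(x)=\varphi(q)$ for some $q\in Q_X$ with $q\ge x$.

**Theorem A.** *$\mathsf{IdInRL}$ is dually equivalent to the category of layered spaces.*

**Theorem B.** *Let $A\in\mathsf{IdInRL}$ have dual $(X,D,t)$.*

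1. *$A$ is commutative iff it satisfies $x\backslash x=x/x$, iff $t=\mathrm{id}$. In that case $A$ is isomorphic to $X^*$ with product $\cap$, unit $X$, and*
$${\sim}U=\Diamond U\cup(\Box U\setminus U),\qquad U\vee V=(U\cup V)\cap\Box\big((U\Rightarrow\Diamond U)\cap(V\Rightarrow\Diamond V)\big).$$
*Moreover, the semilattice $(A,\cdot,1)$ is then a Brouwerian algebra whose join and implication are term operations of $A$.*
2. *Every finite $A$ is commutative. Isomorphism types of finite algebras correspond bijectively to isomorphism types of finite posets $P$ with a subset $D$ such that each element of $D$ covers at most one element, no element of $D$ covers an element of $D$, and each element outside $D$ is covered by an element of $D$.*
3. *$A$ is a Sugihara monoid iff $t=\mathrm{id}$ and $X$ is a tree, meaning that every ${\uparrow}x$ is a chain. Deleting the points of $D$ that are not minimal in $X$ then gives the Sugihara space of [2].*

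Part 1 extends the distributivity theorem of [10] to infinite algebras. Part 3 locates the Fussner–Galatos duality inside Theorem A.

The negative cone does not determine $A$ (Example 6.1). We use instead the greatest semilattice quotient of the monoid $(A,\cdot)$, and show that it is a Brouwerian algebra with operators. We then recover $A$ as an algebra of pairs, in the spirit of the twist constructions of [2, 5].

## 2. Layered algebras and their duals

In a Brouwerian algebra we write juxtaposition for meet, $\sqcup$ for join, $\sqsubseteq$ for the order and $\Rightarrow$ for implication.

A *layered algebra* is a Brouwerian algebra with unary operations $\Diamond,\Box,\tau,\tau^{-1}$, where $\tau$ and $\tau^{-1}$ are inverse automorphisms of the whole structure, satisfying the axioms below. Call $a$ *null* if $\Diamond a=a$, and put $\Delta u=\Box(\tau u\sqcup\tau^{-1}u)$.

- **(L1)** $\Diamond u\sqsubseteq v$ iff $u\sqsubseteq\Box v$.
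- **(L2)** $\Diamond\Diamond u=\Diamond u\sqsubseteq u$ and $\Diamond(uv)=\Diamond u\,\Diamond v$.
- **(L3)** $\Box u\sqsubseteq u\sqcup(u\Rightarrow\Diamond u)$.
- **(L4)** $\Diamond(\tau u\cdot\tau^{-1}u)\sqsubseteq u\sqsubseteq\Diamond u\sqcup(\tau u\cdot\tau^{-1}u)$.
- **(L5)** If $a,c$ are null and $c\,\Delta a\sqsubseteq a$, then $c\sqsubseteq a$.

Axioms (L3) and (L5) are relatives of the axioms of the Kuznetsov–Muravitsky modality.

In any lattice, (L1) and (L2) have the following consequences. The map $\Diamond$ preserves joins, the null elements form a sublattice, and $\Diamond u$ is the greatest null element below $u$. Also $\Diamond\Box=\Diamond$ and $\Box\Diamond=\Box\Box=\Box$. Hence the *block* $[\Diamond u,\Box u]$ equals $\{v:\Diamond v=\Diamond u\}$. By (L3), each block is Boolean, with complement $\neg u=\Box u\,(u\Rightarrow\Diamond u)$.

**Proposition 2.1.** *The assignment $X\mapsto X^*$, with $\Diamond,\Box$ as in (S1) and $\tau U=t^{-1}[U]$, is a dual equivalence between layered spaces and layered algebras.*

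*Proof. From spaces to algebras.* Axioms (L1) and (L2) follow from the definitions and $\Diamond U=r^{-1}[U]$. Since $t[Q]=Q$, the map $\tau$ is an automorphism.

For (L3), let $x\in\Box U\setminus U$. If $y>x$, then $r(y)\ge x$ by (S2). So $r(y)\in U$, that is, $y\in\Diamond U$. Thus $x\in U\Rightarrow\Diamond U$.

The first inclusion in (L4) holds because one of $t(x),t^{-1}(x)$ is below $x$. The second holds because $t$ fixes $D$.

For (L5), let $a,c$ be null with $c\not\subseteq a$. Then $c$ meets the closed set $Q\setminus a$, so it contains a maximal point $q$ of that set. If $t(q)\ne q$, then one of $t^{\pm1}(q)$ is strictly above $q$ and so lies in $a$. Thus $q\in(c\cap\Delta a)\setminus a$. If $t(q)=q$, then $q=r(d)$ for some $d\in D$, and $d\in(c\cap\Box a)\setminus a$. This suffices, because $a\subseteq\tau a\cup\tau^{-1}a$ gives $\Box a\subseteq\Delta a$.

*From algebras to spaces.* Identify a layered algebra with $X^*$, where $X$ is its Esakia dual. For a point $x$, viewed as a filter, the set $\{u:\Diamond u\in x\}$ is either empty or a point $r(x)\le x$. The partial map $r$ is monotone and idempotent, and $\Diamond U=r^{-1}[U]$.

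The set $Q$ of fixed points of $r$ equals $\bigcap_U((X\setminus U)\cup\Diamond U)$. It is therefore closed and contains $\top$. The point $r(x)$ is the greatest point of $Q$ below $x$, so $\Diamond U={\uparrow}(U\cap Q)$. By (L1), $\Box U$ is the greatest clopen up-set inside the open up-set $X\setminus{\downarrow}(Q\setminus U)$. An open up-set is a union of clopen up-sets, so the two sets are equal. This proves (S1), with $D=X\setminus Q$.

For (S2), let $y<d\in D$, and suppose that $r(d)$ is undefined or $y\not\le r(d)$. Choose $U,V\in X^*$ with $y\in U$, $d\notin\Diamond U$, $d\in V$ and $y\notin V$. Put $W=\Diamond U\cup(U\cap V)$. Then $\Diamond W=\Diamond U$, so $y\in\Box W\setminus W$ and $d\in W\setminus\Diamond W$. This contradicts (L3).

Let $t$ be the automorphism dual to $\tau$. It commutes with $r$, so it preserves $Q$. Suppose $d\in D$ and $d\not\le t(d)$. Choose $U\ni d$ omitting $t(d)$, and omitting $r(d)$ if that is defined. This contradicts the second part of (L4). The same argument applies to $t^{-1}$, so $t(d)=d$. Suppose next that $q\in Q$ and neither of $t^{\pm1}(q)$ is below $q$. A set $U$ containing both and omitting $q$ contradicts the first part of (L4). This proves (S3).

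Suppose $q$ and $U$ violate (S4), and put $a=\Diamond U$. Every $y>q$ has $r(y)>q$, and so lies in $a$. Also $q\notin a$, and $q\notin\Delta a$ because $t(q)=q$. Hence $c=\Diamond(\Delta a\Rightarrow a)$ contains $q$, contradicting (L5).

*Morphisms.* Let $\varphi\colon X\to Y$ be a pointed Esakia morphism. Since $Y^*$ contains $Y$ and separates points, $\varphi^{-1}$ preserves $\tau$ and $\Diamond$ iff $\varphi$ commutes with $t$ and $r$. Assume this, so that $\varphi[Q_X]\subseteq Q_Y$. Preservation of $\Box$ then amounts to
$$\varphi^{-1}[{\downarrow}(Q_Y\setminus U)]\subseteq{\downarrow}(Q_X\setminus\varphi^{-1}[U])\qquad(U\in Y^*).$$
This inclusion follows from (M) and the p-morphism property.

Conversely, assume the inclusion and let $\varphi(x)\in Q_Y$. If $\varphi(x)=\top$, take $q=\top$. Otherwise consider the closed sets $({\uparrow}x\cap Q_X)\setminus\varphi^{-1}[U]$, for $U\in Y^*$ omitting $\varphi(x)$. They are nonempty and downward directed, so they have a common point $q$. Priestley separation gives $\varphi(q)\le\varphi(x)$, and $q\ge x$ gives equality. ∎

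## 3. The layered algebra of a residuated lattice

Fix $A\in\mathsf{IdInRL}$. As in any involutive residuated lattice, multiplication distributes over joins, the negations reverse the order, and $\tau={\sim}{\sim}$ is an automorphism. The definition gives
$$xy\le0\iff x\le -y\iff y\le{\sim}x\iff y\cdot\tau x\le0 .$$
We call the passage between the first and last conditions *rotation*. Every identity has a *mirror* version, obtained by reversing products and interchanging ${\sim}$ with $-$, and $\tau$ with $\tau^{-1}$.

Idempotence gives $x\wedge y\le xy\le x\vee y$. So multiplication is meet below $1$ and join above $1$. From $0\cdot 0\le0$ we get $0\le1$. Thus $H=\{a:a\le0\}$ is a distributive lattice.

Since $x(x\cdot{\sim}x)\le0$ and $(x\cdot{\sim}x)\cdot{\sim}x\le0$, we have $x\cdot{\sim}x=x\wedge{\sim}x\le0$. Likewise $-x\cdot x=-x\wedge x\le0$, and so $1\le x\vee{\sim}x$. Put
$$m(x)=-x\vee x\vee{\sim}x\ \ge 1,\qquad n(x)=-x\wedge x\wedge{\sim}x=-x\cdot x\cdot{\sim}x\ \le 0.$$
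Note that ${\sim}m(x)=n({\sim}x)$ and $-m(x)=n(-x)$.

We use the Clifford–McLean theorem on idempotent semigroups [9, §4.4]. It says that the relation $x\preceq y$ defined by $xyx=x$ is a preorder, that its associated equivalence $\approx$ is a semigroup congruence, and that the quotient is a semilattice in which $[x]\sqsubseteq[y]$ iff $x\preceq y$. Write $M(A)=A/{\approx}$.

The first lemma is a form of Pastijn and Zhao's regularity theorem for idempotent semirings [11]. We include a proof.

**Lemma 3.1.** *If $u,v\preceq z$, then $uzv=uv$ and $u\vee v\preceq z$.*

*Proof.* Write $s\mathrel Rs'$ if $ss'=s'$ and $s's=s$. Suppose $s\mathrel Rs'$, and put $f=sw$ and $g=s'w$. Multiplying $s'w\le s'\vee w$ by $s$ on the left and $sw$ on the right gives $gf\le f$. Symmetrically, $fg\le g$. Since $f\approx g$, we get $f=fgf\le gf\le f$. So $gf=f$, and symmetrically $fg=g$. Thus $sw\mathrel Rs'w$.

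Now $u\mathrel Ruz$, so $(uv)(uzv)=uzv$. The mirror argument, applied to $v$ and $zv$, gives $(uv)(uzv)=uv$. Finally,
$$(u\vee v)z(u\vee v)=u\vee v\vee uv\vee vu=u\vee v.\qquad∎$$

**Lemma 3.2.** *For $p\ge1$, we have $x\preceq p$ iff $p\le m(x)$. Moreover, $m(xy)=m(x)\vee m(y)$.*

*Proof.* Distributing gives $x\,m(x)\,x=x$, which proves one direction. Conversely, $xpx=x$ gives $xpx\cdot{\sim}x\le0$. Rotation gives $p\cdot n({\sim}x)\le0$, that is, $p\le m(x)$.

It follows that $m(x)\vee m(y)\le m(xy)$. The reverse inequality follows from $x\wedge y\le xy\le x\vee y$. ∎

**Lemma 3.3.** *Let $a\in H$.*

1. *$a\preceq x$ iff $m(x)\le m(a)$, and in that case $a\le x$.*
2. *The map $\alpha(a)={\sim}m(a)=a\wedge\tau a$ is an order automorphism of $H$, with inverse $a\mapsto a\vee\tau^{-1}a$. Moreover,*
$$\tau a\wedge\tau^{-1}a\ \le\ a\ =\ (a\wedge\tau a)\vee(a\wedge\tau^{-1}a).\tag{1}$$

*Proof.* 1. If $a\preceq x$, then $m(x)\le m(a)$ by Lemma 3.2. Conversely, assume $m(x)\le m(a)$, and put $p=1\vee{\sim}x$. Both $p$ and $\tau^{-1}p=1\vee-x$ are below $m(a)$, so $a\preceq p$ and $\tau a\preceq p$.

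From $\tau a\cdot\tau p\cdot\tau a=\tau a\le0$, rotation gives $a\cdot\tau a\cdot\tau p\le0$. By Lemma 3.1, this says $ap\cdot\tau(ap)\le0$. Rotating again gives $ap=(ap)(ap)\le0$, so $a\le x$. Finally, $a\le axa\le a\,m(a)\,a=a$.

2. The map $\alpha$ is monotone, and it reflects the order by part 1. Since $\alpha(\tau a\wedge\tau^{-1}a)\le\alpha(a)$, the inequality in (1) follows. Distributivity now gives $\alpha(a\vee\tau^{-1}a)=a$. The equality in (1) is $a=\alpha^{-1}\alpha(a)$. ∎

Thus $m$ is an order anti-isomorphism from $H$ onto $\{p:p\ge1\}$. The element
$$e(x)=\alpha^{-1}({\sim}m(x))={\sim}m(x)\vee-m(x)$$
is the unique element of $H$ with $m(e(x))=m(x)$. For $a\in H$, the last two lemmas give
$$\begin{gathered}e(a)=a,\qquad a\preceq x\iff a\le e(x),\qquad n(x)\le e(x)\le x,\\ e(xy)=e(x)\wedge e(y),\qquad n({\sim}x)=\alpha(e(x)).\end{gathered}\tag{2}$$

**Proposition 3.4.** *$M(A)$ is a layered algebra, with $\Diamond[x]=[e(x)]$, $\Box[x]=[m(x)]$ and $\tau[x]=[\tau x]$. All its operations are induced by terms independent of $A$, so $M$ is a functor.*

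*Proof.* The three operations are well defined, because $m(x)$ depends only on $[x]$. Axiom (L2) follows from (2). Axiom (L1) holds because $e(x)\preceq y$ and $x\preceq m(y)$ both mean $m(y)\le m(x)$. The map $a\mapsto[a]$ is an order isomorphism from $H$ onto the null elements.

*Step 1: joins and distributivity.* Given $x,y$, put $p=m(x)\wedge m(y)$ and
$$j=-p\vee x(x\backslash p)\vee y(y\backslash p).$$
Since $j\le p$, we have $xjx\le x$. Put $w=-p\cdot x$, so that ${\sim}w=x\backslash p$. Then
$$x\le x(w\vee{\sim}w)x=x(-p)x\vee x(x\backslash p)x\le xjx .$$
So $x\preceq j$, and likewise $y\preceq j$.

On the other hand, $j$ is the join of $n(-x)$, $n(-y)$, $x(x\backslash p)$ and $y(y\backslash p)$. Each of these is $\preceq x$ or $\preceq y$. By Lemma 3.1, if $xz\preceq s$ and $yz\preceq s$, then $jz\preceq s$. The case $z=1$ shows $[j]=[x]\sqcup[y]$, and the general case shows distributivity.

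Lemma 3.1 also gives $[x\vee y]\sqsubseteq[x]\sqcup[y]$, with equality for $x,y\in H$.

*Step 2: complements.* We have $m(x)\preceq x\vee{\sim}x$ and $x\cdot{\sim}x\in H$. Therefore
$$\Box[x]\sqsubseteq[x]\sqcup[{\sim}x],\qquad [x][{\sim}x]\sqsubseteq\Diamond[x].\tag{3}$$
So $\neg[x]:=\Diamond[x]\sqcup(\Box[x]\cdot[{\sim}x])$ is the complement of $[x]$ in its block.

*Step 3: implication.* We first show, for $c\in H$ and $p=m(x)$, that
$$[c]\,\Box[x]\sqsubseteq[x]\iff c\le pxp.\tag{4}$$
Put $y=pxp$ and $k=pcp$. Both are $\le p$, and the left side of (4) says $k\preceq y$. If it holds, then $c\le k=kyk\le pyp=y$. If $c\le y$, then $k\le y$, and so $k\le kyk\le kpk=k$.

It suffices to construct $u\Rightarrow v$ when $v\sqsubseteq u$, since in general we may replace $v$ by $uv$. Put $w=u\,\neg v$, which lies in the block of $v$. For null $c$, we claim that
$$cu\sqsubseteq v\iff c\,\Diamond u\sqsubseteq\Diamond v\ \text{ and }\ c\,\Box w\sqsubseteq\neg w.$$
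From left to right, apply $\Diamond$ for the first inequality, and use $cw\sqsubseteq v\,\neg v=\Diamond w$ for the second. From right to left, the first inequality gives $cu\sqsubseteq\Box v=v\sqcup\neg v$. The second gives $cu\,\neg v=cw\sqsubseteq w\,\neg w=\Diamond v$.

If $u=[x]$ and $v=[y]$, the greatest null solution of the first inequality is $[0\wedge(e(x)\backslash e(y))]$. By (4), the second also has a greatest null solution given by a term. Their meet $c$ is the greatest null element with $cu\sqsubseteq v$. In particular, $\Diamond v\sqsubseteq c$.

Put $z=\neg(c\sqcup w)$, so that $\Diamond z=c$. Then $\Diamond(zu)\sqsubseteq\Diamond v$, so $zu\sqsubseteq v\sqcup\neg v$. Also $zu\,\neg v=zw\,u\sqsubseteq cu\sqsubseteq v$. Hence $zu\sqsubseteq v$.

Conversely, suppose $z'u\sqsubseteq v$. Then $\Diamond z'\sqsubseteq c$, so $z'\sqsubseteq\Box c=z\sqcup w$. Since $z'w\sqsubseteq\Diamond v\sqsubseteq z$, we get $z'\sqsubseteq z$. Thus $z=u\Rightarrow v$. Axiom (L3) now follows from Step 2.

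*Step 4: (L4).* The first inequality follows from (1). For the second, choose $y$ in the class $\neg u$ with $y=pyp$, where $p=m(y)$.

From $yp\cdot{\sim}y\le0$ we get $p\cdot{\sim}y={\sim}y$. Rotating $py\cdot{\sim}y\le0$ gives ${\sim}y\cdot\tau p={\sim}y$. So $s=[{\sim}y]$ satisfies $s\sqsubseteq\Box u$ and $s\sqsubseteq\Box\tau u=\tau u\sqcup[\tau y]$.

By (3) for $y$, we have $u\sqsubseteq\neg u\sqcup s$, and hence $u\sqsubseteq\Diamond u\sqcup s$. By (3) for ${\sim}y$, we have $s[\tau y]\sqsubseteq\Diamond s\sqsubseteq\Diamond u$. Therefore $u\sqsubseteq\Diamond u\sqcup\tau u$. The mirror inequality and distributivity finish this step.

*Step 5: (L5).* Let $a,c\in H$ with $[c]\,\Delta[a]\sqsubseteq[a]$. The element $\Delta[a]$ is above $[\tau a]$ and $[\tau^{-1}a]$, and by (1) it is above $\Box[a]$. Using (4), we obtain
$$c\cdot\tau a\le a,\qquad \tau^{-1}a\cdot c\le a,\qquad c\le m(a)\,a\,m(a)={\sim}a\cdot a\cdot(-a).$$
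The first inequality says $-a\cdot c\cdot\tau a\le0$, which rotates to $a(-a)c\le0$. By the mirror argument, the second gives $c({\sim}a)a\le0$. Therefore
$$c=ccc\le\big(c({\sim}a)a\big)\,a\,\big(a(-a)c\big)\le a.\qquad∎$$

## 4. The residuated lattice of a layered algebra

Let $M$ be a layered algebra. A *pair* is an element $(u,a)\in M^2$ with $a$ null and $a\sqsubseteq u\sqsubseteq\Delta a$. Let $M^{\bowtie}$ be the set of pairs, with unit $(1,\Diamond1)$ and
$$\begin{aligned}(u,a)\le(v,b)&\iff u\,\Delta b\sqsubseteq v\ \text{ and }\ ub\sqsubseteq a,\\ (u,a)(v,b)&=\big(uv,\ \Diamond(uv\,(\tau\Diamond u\Rightarrow b)(\tau^{-1}\Diamond v\Rightarrow a))\big),\\ {\sim}(u,a)&=\big(g\sqcup(\Box g\cdot\neg u),\ \Diamond(u\cdot\tau u)\big),\quad\text{where } g=a\sqcup\tau a.\end{aligned}$$
The second coordinate of the product is the greatest null $c$ satisfying
$$c\sqsubseteq uv,\qquad c\cdot\tau\Diamond u\sqsubseteq b,\qquad c\cdot\tau^{-1}\Diamond v\sqsubseteq a.\tag{5}$$

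By Proposition 2.1, we may assume $M=X^*$. Call $q\in Q$ *rising* if $t(q)>q$, and *falling* if $t(q)<q$. This type is constant on each $t$-orbit. Let $q^+$ and $q^-$ be the larger and the smaller of $t^{\pm1}(q)$. Both depend monotonically on $q$.

We have $u\sqsubseteq\Delta a$ iff $q^+\in a$ for all $q\in u\cap Q$. Consequently $a\sqsubseteq\Box a\sqsubseteq\Delta a$ and $\Delta(ab)=\Delta a\,\Delta b$.

**Lemma 4.1.** *The relation $\le$ is a partial order on $M^{\bowtie}$, with joins*
$$(u,a)\vee(v,b)=\big((u\sqcup v)\Delta k,\ (a\sqcup b)k\big),\qquad k=\Diamond((u\Rightarrow a)(v\Rightarrow b)).$$

*Proof.* Reflexivity is clear. Let $(u,a)\le(v,b)\le(w,c)$. Then $ac\,\Delta b\sqsubseteq vc\sqsubseteq b$, so $ac\sqsubseteq b$ by (L5). Hence $u\,\Delta c\sqsubseteq u\,\Delta(ac)\sqsubseteq u\,\Delta b\sqsubseteq v$. It follows that $u\,\Delta c\sqsubseteq v\,\Delta c\sqsubseteq w$ and $uc\sqsubseteq uvc\sqsubseteq ub\sqsubseteq a$. This proves transitivity.

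If $(w,c)=(u,a)$, the same computation gives $a\sqsubseteq b$ and $u\sqsubseteq v$. Antisymmetry follows by symmetry.

The displayed element is a pair because $\Delta$ preserves meets. It is an upper bound because $uk\sqsubseteq a$ and $vk\sqsubseteq b$. If $(w,c)$ is any upper bound, then $c\sqsubseteq k$. So $(u\sqcup v)c\sqsubseteq(a\sqcup b)k$, and also $(u\sqcup v)\Delta c\sqsubseteq w$. Thus the displayed element is least. ∎

### Local description of a pair

Let $x=(u,a)$ be a pair. There are three kinds of points to consider.

*Fixed points of $Q$.* Such a point lies in all or none of $a$, $u$, $\Delta a$.

*Nontrivial orbits.* List such an orbit as $(q_i)_{i\in\mathbb Z}$, with $q_{i+1}=q_i^+$. For an up-set $w$, let $\iota(w)=\inf\{i:q_i\in w\}\in\mathbb Z\cup\{\pm\infty\}$. Then $\iota(\Delta a)=\iota(a)-1\le\iota(u)\le\iota(a)$. Define the *height* of $x$ on this orbit by $h(x)=\iota(u)+\iota(a)$. Thus $\iota(u)=\lfloor h(x)/2\rfloor$ and $\iota(a)=\lceil h(x)/2\rceil$. Infinite heights count as neither even nor odd.

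*Points $d\in D$.* The point $r(d)$, when defined, is fixed by $t$, and $Q\cap{\uparrow}d$ is a union of orbits. So $D\cap\Diamond w$ and $D\cap\Box w$ depend only on which orbits in $Q$, including singletons, are contained in $w$. These orbits are the same for $w=a,\ u,\ \Delta a$ and $a\sqcup\tau a$. In particular,
$$D\cap a=D\cap\Diamond u,\qquad D\cap\Delta a=D\cap\Box u.\tag{6}$$

A pair is determined by its heights and by the $t$-fixed points of $X$ that lie in $u$.

**Lemma 4.2.** *${\sim}x=(u',a')$ is a pair. The set $u'$ agrees with $u$ at fixed points of $Q$, and with $\neg u$ on $D$. The height $h({\sim}x)$ is $h(x)-1$ on rising orbits and $h(x)+1$ on falling orbits. Finally, ${\sim}{\sim}(u,a)=(\tau u,\tau a)$.*

*Proof.* The set $u'$ lies in the block of $g=a\sqcup\tau a$, so it agrees with $g$ on $Q$. On $D$, the sets $g$ and $\Box g$ agree with $\Diamond u$ and $\Box u$, so $u'$ agrees with $\neg u$.

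On a rising orbit, $\tau$ lowers $\iota$ by one, giving $\iota(u')=\iota(a)-1$ and $\iota(a')=\iota(u)$. On a falling orbit, $\iota(u')=\iota(a)$ and $\iota(a')=\iota(u)+1$. At fixed points of $Q$, both $u'$ and $a'$ agree with $u$.

The inclusions $a'\sqsubseteq u'\sqsubseteq\Delta a'$ can be tested on $Q$, so they follow. Applying the description twice gives the last claim. ∎

Thus ${\sim}$ has the inverse $-=\tau^{-1}{\sim}$. It has the same description, with rising and falling interchanged.

### Signed sets

To verify the multiplicative axioms we use an auxiliary monoid. For $u\in M$, let $\partial u=\{q\in Q\cap u:q^-\notin u\}$. A *signed set* is an element $u\in M$ together with an arbitrary sign, positive or negative, at each point of $\partial u$. It is *false* if $u$ is null and no sign is positive.

We have $\partial(uv)=uv\cap(\partial u\cup\partial v)$. Define a product $*$ of signed sets by intersecting the underlying sets. A boundary point inherits its sign from a factor on whose boundary it lies: the *last* such factor if the point is rising, and the *first* if it is falling. The same rule describes iterated products. So $*$ is associative and idempotent, with unit $X$.

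Identify a pair $(u,a)$ with the signed set $u$ whose positive points are $(Q\cap u)\setminus a$. The boundary point on an orbit is then positive iff the height is odd. A pair is false iff $u=a$.

**Lemma 4.3.** *For pairs $x,y$, we have $x\le y$ iff $x*{\sim}y$ is false, iff $(-y)*x$ is false.*

*Proof.* Let $x=(u,a)$ and $y=(v,b)$. The two inclusions defining $x\le y$ always hold at fixed points of $Q$.

Let $v'$ be the first coordinate of ${\sim}y$ or of $-y$. It contains the same orbits in $Q$ as $v$. By (6) and Lemma 4.2, on $D$ we have $\Diamond u=a$, $\Diamond v'=b$ and $v'=b\cup(\Delta b\setminus v)$. So $uv'$ is null iff no point of $D$ lies in $(u\,\Delta b)\setminus v$ or in $ub\setminus a$. This says exactly that both inclusions hold on $D$.

Now fix a nontrivial orbit, and let $i=h(x)$ and $j=h(y)$. One of the inclusions fails on this orbit iff
$$(j\text{ is even and }i<j)\quad\text{or}\quad(i\text{ is odd and }j<i).\tag{7}$$
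On a rising orbit, a $*$-product with left height $k$ and right height $l$ has a positive point iff
$$(l\text{ is odd and }k\le l)\quad\text{or}\quad(k\text{ is odd and }l<k-1).$$
On a falling orbit, interchange $k$ and $l$.

For $x*{\sim}y$, the heights $(k,l)$ are $(i,j-1)$ on rising orbits and $(i,j+1)$ on falling orbits. For $(-y)*x$, they are $(j+1,i)$ and $(j-1,i)$ respectively. In all four cases the condition is (7). ∎

For signed sets, write $s\equiv s'$ if for all signed sets $f,g$, the product $f*s*g$ is false exactly when $f*s'*g$ is false. This is a congruence for $*$.

**Lemma 4.4.** *For pairs $x,y$, the product $xy$ is a pair, and $xy\equiv x*y$.*

*Proof.* Let $x=(u,a)$, $y=(v,b)$ and $xy=(uv,c)$. By (5), $ab\sqsubseteq c\sqsubseteq uv$. So $uv\sqsubseteq\Delta(ab)\sqsubseteq\Delta c$, and $xy$ is a pair.

A point $q\in Q\cap uv$ inherits a positive sign from $y$ iff $q\notin b$ and either $q$ is rising or $q\notin\partial u$. Equivalently, $q\in\tau u\setminus b$. Arguing symmetrically for $x$, we find that the positive points of $x*y$ form the set
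$$S=Q\cap uv\cap\big((\tau u\setminus b)\cup(\tau^{-1}v\setminus a)\big).$$

A point $q\in Q\cap uv$ is outside $c$ iff some $z\ge q$ lies in $\tau\Diamond u\setminus b$ or in $\tau^{-1}\Diamond v\setminus a$. All four sets involved are null, so $z$ may be replaced by $r(z)\ge q$. Hence the positive points of $xy$ form the set $Q\cap uv\cap{\downarrow}S$.

So $xy$ and $x*y$ have the same underlying set, and $xy$ has at least the positive points of $x*y$. It remains to show that if $f*(xy)*g$ has a positive point $q$, then $f*(x*y)*g$ has one too. We may assume that $q$ takes its sign from the middle factor. Then $q\le q'$ for some $q'\in S$, and $q'$ lies in all three underlying sets.

The points $q,q'$ have the same type. Otherwise, applying $t$ or $t^{-1}$ gives $q\le q^+\le q'^-$. This puts $q'^-$ in $uv$, contrary to $q'\in\partial(uv)$.

Suppose both are rising. Then $q$ is not on the boundary of $g$. So $q^-$, and hence $q'^-$, lies in the underlying set of $g$. Thus $q'$ takes its sign from the middle factor, and is positive in $f*(x*y)*g$. If both are falling, use $f$ instead of $g$. ∎

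**Proposition 4.5.** *$M^{\bowtie}\in\mathsf{IdInRL}$, and $M\mapsto M^{\bowtie}$ is a functor.*

*Proof.* If pairs $x,y$ satisfy $x\equiv y$, then $x*{\sim}y$ is false, because $y*{\sim}y$ is. So $x\le y$, and by symmetry $x=y$. By Lemma 4.4, the pairs therefore embed in the idempotent monoid of signed sets modulo $\equiv$. So they form an idempotent monoid.

Both negations of the unit equal $0=(\Diamond1,\Diamond1)$. By Lemma 4.3, $x\le0$ iff $x$ is false. Lemmas 4.3 and 4.4 now give
$$x\le y\iff x\cdot{\sim}y\le0\iff-y\cdot x\le0.$$
It follows that the negations reverse the order. So meets exist, and $x\wedge y=-({\sim}x\vee{\sim}y)$.

All operations are given by terms in the coordinates, so homomorphisms act coordinatewise. ∎

The proof also shows that if a $*$-product of pairs is itself a pair, then it equals their product in $M^{\bowtie}$.

## 5. Proof of Theorem A

By Proposition 2.1, it suffices to show that the functors of Sections 3 and 4 are mutually quasi-inverse.

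**Proposition 5.1.** *For a layered algebra $N$, the first projection induces a natural isomorphism $M(N^{\bowtie})\cong N$.*

*Proof.* The projection is a monoid homomorphism to a semilattice. It is onto, because $(u,\Diamond u)$ is a pair. If $x,y$ have the same first coordinate, then $x*y*x=x$, so $xyx=x$. Hence its kernel is exactly $\approx$.

We obtain an order isomorphism, and so an isomorphism of Brouwerian algebras. It preserves $\tau$ by Lemma 4.2. The pairs below $0$ are the pairs $(a,a)$, so null elements correspond. The null elements determine $\Diamond$ and $\Box$. Naturality is immediate. ∎

**Proposition 5.2.** *For $A\in\mathsf{IdInRL}$, the map $\eta(x)=([x],[n(x)])$ is a natural isomorphism $A\cong M(A)^{\bowtie}$.*

*Proof.* Identify $H$ with the lattice of null elements, and $M(A)$ with $X^*$.

*$\eta(x)$ is a pair.* Put $u=[x]$ and $a=n(x)$. Clearly $a\sqsubseteq u$. By (2),
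$$e({\sim}x)=\alpha^{-1}(\tau a)=a\vee\tau a.$$
Also $\alpha(e(x))=n({\sim}x)\le e({\sim}x)$. Applying $\alpha^{-1}$ and (1) gives $e(x)\le\tau a\vee\tau^{-1}a$. This says $u\sqsubseteq\Delta a$.

*Unit and negation.* The unit is preserved, since $n(1)=0=e(1)$. By (2), $n({\sim}x)=\Diamond(u\cdot\tau u)$. So the second coordinates of $\eta({\sim}x)$ and ${\sim}\eta(x)$ agree.

Their first coordinates both lie in the block of $g=a\sqcup\tau a$. They can therefore differ only on $\Box g\setminus g=\Box u\setminus\Diamond u\subseteq D$. On that set both are the complement of $u$, by (3) and Lemma 4.2.

*Products.* For $c\in H$, we have $c\le n(w)$ iff $c\le e(w)$, $cw\le0$ and $wc\le0$. Fix $c\le e(x)\wedge e(y)$. We claim that
$$cxy\le0\iff c\wedge\tau e(x)\le-y\ \text{ and }\ c\wedge\tau^{-1}e(y)\le-x.\tag{8}$$

The first condition on the right is equivalent to $cy\le0$. Indeed, it implies $c\wedge\tau c\le-y$. Rotating $cyc=c\le0$ gives $c\wedge\tau^{-1}c\le-y$. So $c\le-y$ by (1). The converse is clear.

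The left side of (8) also implies $cy\le0$, since $c\le x$. We may therefore assume $cy\le0$. Then $y\cdot\tau c\in H$ by rotation, so $y\cdot\tau c=e(y)\wedge\tau c$ by (2). Hence
$$cxy\le0\iff x\,(e(y)\wedge\tau c)\le0\iff(c\wedge\tau^{-1}e(y))\,x\le0.$$
This proves (8).

By the mirror argument, $xyc\le0$ iff the two inequalities in (8) hold with ${\sim}$ in place of $-$. Since $c\le x\wedge y$, we conclude that
$$c\le n(xy)\iff c\wedge\tau e(x)\le n(y)\ \text{ and }\ c\wedge\tau^{-1}e(y)\le n(x).$$
Comparison with (5) gives $\eta(xy)=\eta(x)\eta(y)$.

*Order.* If $x\le0$, then $n(x)=x$, so $\eta(x)$ is false. Conversely, if $x\approx n(x)$, then $x\preceq{\sim}x\cdot(-x)$, so $x=(x\cdot{\sim}x)(-x\cdot x)\le0$. Thus $x\le0$ iff $\eta(x)\le0$. Applying this to $x\cdot{\sim}y$ shows that $\eta$ is an order embedding.

*Surjectivity.* The image $B$ is closed under products and both negations. It contains all false pairs, and every $u\in M(A)$ is the first coordinate of a member of $B$. By Lemma 4.2, if the first coordinate of a pair $z$ is fixed by $\Box$, then the first coordinate of ${\sim}z$ is null. We proceed in three steps.

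1. Let $a$ be null and $p=(\Delta a,a)$. All finite heights of $p$ are odd, so ${\sim}p$ is false. Hence $p\in B$.
2. Let $(u,a)$ be a pair with $u$ null. A point of $\partial u$ lies on $\partial\Delta a$ iff it is outside $a$. So $(u,a)=p*(u,u)*p$, and $(u,a)\in B$.
3. Let $(u,a)$ be any pair, and put $z=(\Box u,a)$. By step 2, ${\sim}z\in B$, so $z\in B$. Choose $y\in B$ with first coordinate $u$. Since $\partial\Box u=\partial u$, we have $(u,a)=z*y*z\in B$.

So $\eta$ is an isomorphism. It is natural because $n$ is a term. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B, and examples

**Part 1.** Commutativity implies $x\backslash x=x/x$. For $a\in H$, this identity says ${\sim}a=-a$. So $\tau$ fixes all null elements. These separate the points of $Q$, so $t=\mathrm{id}$.

Suppose $t=\mathrm{id}$. Then $\Delta=\Box$, and the pairs are exactly the $(u,\Diamond u)$. So the first projection is a monoid isomorphism. Thus $A$ is commutative and $\approx$ is equality. The displayed formulas are those of Section 4. The statement about term operations follows from Proposition 3.4. In particular, the commutative members of $\mathsf{IdInRL}$ are term equivalent to the layered algebras with $\tau=\mathrm{id}$.

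**Part 2.** The algebra $A$ is finite iff $X$ is finite. A nontrivial $t$-orbit is an infinite chain, so in that case $t=\mathrm{id}$.

Put $P=X\setminus\{\top\}$. For finite $X$, (S1) only requires $\top\notin D$, and (S2) amounts to the first two conditions on $(P,D)$. Each $q\in Q\setminus\{\top\}$ is maximal in $Q\setminus U$ for $U=X\setminus{\downarrow}q$. So (S4) amounts to the third condition.

**Part 3.** By Dunn's theorem, a Sugihara monoid is a subdirect product of chains (see [2, §2.2]). In a chain, $xy\le1$ implies $xy=x\wedge y$, and $xy\ge1$ implies $xy=x\vee y$. So the order $\sqsubseteq$ is total. By Part 1, every Sugihara monoid therefore satisfies $(u\Rightarrow v)\sqcup(v\Rightarrow u)=1$. This says that $X$ is a tree [2, §3.1].

Conversely, suppose $t=\mathrm{id}$ and $X$ is a tree. Let $X_\flat=Q\cup(X\setminus{\uparrow}Q)$. This is the closed subspace obtained by deleting the points of $D$ that are not minimal in $X$.

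For $z\in X_\flat$, the chain ${\uparrow}z$ is closed under $r$ where $r$ is defined. So agreement on ${\uparrow}z$ is a congruence of the layered algebra $X^*$. These chains cover $X$, so $A$ is a subdirect product of algebras in which $\sqsubseteq$ is total. In such an algebra, one of $u\,\neg v$ and $v\,\neg u$ equals their meet $\Diamond u\,\Diamond v$, which is null. Hence $u\le v$ or $v\le u$. Thus $A$ is distributive.

It remains to identify $X_\flat$. Extend $r$ by the identity on $X\setminus{\uparrow}Q$, obtaining a retraction $\rho\colon X\to X_\flat$. It is monotone by (S2). It is continuous because $\rho^{-1}[U]=\Diamond U\cup(U\setminus{\uparrow}Q)$ is clopen for $U\in X^*$.

In $A$, we have $U\le1$ iff $U\cap{\uparrow}Q=\Diamond U$, iff $U=\rho^{-1}[U]$. So $U\mapsto U\cap X_\flat$ identifies the negative cone of $A$ with the nonempty clopen up-sets of $X_\flat$, and sends $0$ to $Q$. Thus $(X_\flat,D\cap X_\flat)$ is the Esakia dual of the negative cone, with the complement of $0$ distinguished. By [2, §5.1], this is the Sugihara space of $A$. Morphisms commute with $\rho$, so the identification is natural. ∎

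**Example 6.1 (negative cones do not suffice).** Let $Y$ be a nonempty Stone space, ordered as an antichain. Add an isolated least point $q$ and an isolated greatest point $\top$. With $D=Y$ and $t=\mathrm{id}$, this is a layered space. Its algebra is, as a monoid, the Boolean algebra of clopen subsets of $Y$ with a new unit adjoined. Its negative cone has two elements, and $0=1$. So algebras of arbitrarily large cardinality share the same pointed negative cone.

**Example 6.2 (a noncommutative algebra).** Take the chain $M=\mathbb R\cup\{\infty\}$, with $\Diamond=\Box=\mathrm{id}$ and $\tau u=u+1$. This is a layered algebra. Then $M^{\bowtie}=\{(u,a):a\le u\le a+1\}$, with ${\sim}(u,a)=(a+1,u)$. It is noncommutative by Theorem B. The element $(\tfrac12,0)$ is incomparable with the unit, although the negative cone is a chain.
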